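# An open image theorem for the pro-$l$ Gassner representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kodani, Morishita and Terashima identified the pro-$l$ reduced Gassner cocycle of $\mathbb P^1\setminus\{0,1,\infty\}$ with the Ihara power series, and so expressed certain sums of $l$-adic Milnor numbers by Soulé characters. We treat every set $S$ of at least four algebraic points and every prime $l$. We prove that the graded Lie algebra of the Galois image, with $\mathbb Q_l$-coefficients, contains a congruence subalgebra of the largest special unitary Lie algebra allowed by the automorphisms of $S$. This gives an asymptotic formula for the number of independent sums of Milnor numbers in each degree. For the Burau representation we determine exactly when the image is maximal in all large degrees.

## Introduction

Fix a prime number $l$ and a set $S=\{a_1,\dots,a_{r+1}\}$ of $r+1\ge3$ algebraic points of the projective line, with $a_1=0$, $a_2=1$, $a_{r+1}=\infty$. Put $k=\mathbb Q(a_1,\dots,a_r)$ and $X=\mathbb P^1_k\setminus S$. Starting from Ihara's Galois action on the pro-$l$ fundamental group of $X$ ([Ih]), Kodani, Morishita and Terashima ([KMT]) studied $l$-adic Milnor numbers $\mu(g;I)$, the Johnson filtration ${\rm Gal}_k[m]$, and the reduced Gassner representation
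$$
{\rm Gass}^{\rm red}:G={\rm Gal}_{k(\mu_{l^\infty})}\longrightarrow{\rm GL}_{r-1}(\Lambda_r),\qquad\Lambda_r=\mathbb Z_l[[u_1,\dots,u_r]].\tag{0.1}
$$
For $r=2$, their Theorems 6.1.3 and 6.3.3 identify (0.1) with the Ihara power series and compute its coefficients both by Milnor numbers and by Soulé characters.

For general $r$, the representation is described by the sums
$$
\mu(g;\boldsymbol n;ij)=\sum_I\mu(g;Iij),\qquad\boldsymbol n=(n_1,\dots,n_r),
$$
where $I$ runs over the multi-indices containing each letter $p$ exactly $n_p$ times. Let $m\ge2$. The sums with $n_1+\dots+n_r=m-1$ are homomorphisms on ${\rm Gal}_k[m]$, and we write $\rho_m(S)$ for the dimension of their $\mathbb Q_l$-span. For $r=2$, the theorems just quoted and the nonvanishing of the Soulé characters give $\rho_m=1$ for odd $m$ and $\rho_m=0$ for even $m$.

Let ${\rm Aut}(S)$ be the group of Möbius transformations preserving $S$. We prove the following for all $r\ge3$, with no hypothesis on $S$ or $l$.

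**(I) Open image** (Theorem 4.1.2). Let $\mathfrak h$ be the Lie algebra of leading terms of (0.1). Let $\mathfrak{su}$ consist of all traceless operators that are infinitesimally unitary and commute with ${\rm Aut}(S)$. Then there is a nonzero polynomial $c$ with
$$
c\cdot\mathfrak{su}\subset[\mathfrak h,\mathfrak h]\subset\mathfrak{su}.
$$

**(II) Independence of Milnor numbers** (Theorem 4.2.1). The number $\rho_m(S)$ does not depend on $l$, and
$$
\rho_m(S)=\frac{d_m}{|{\rm Aut}(S)|}\,\frac{m^{r-1}}{(r-1)!}+O(m^{r-2}),\qquad
d_m=\begin{cases}(r+1)(r-2)/2&(m\text{ odd}),\\(r-1)(r-2)/2&(m\text{ even}).\end{cases}\tag{0.2}
$$

**(III) The Burau representation** (Theorem 5.2.1). Let $f=\prod_{i\le r}(z-a_i)$. The graded Burau image is as large as unitarity permits in all large degrees if and only if the curves $f(z')=\zeta f(z)$, for $\zeta$ a root of unity, are irreducible apart from the diagonal.

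We mention the closest earlier work. The case $r=2$ rests on [Ih], [An] and [IKY]. The determinant of (0.1) was computed by Oda and Terasoma, as reported in [Te]. For sufficiently general $S$, the Galois image contains the image of the pure braid group (cf. [Ho]). For a few sets of roots of unity, the graded Galois Lie algebra was determined by Deligne ([De]). For an arbitrary $S$ no braid need be visible: if $S=\{0,1,\zeta_6,\infty\}$, all linking numbers $\mu(g;ij)$ vanish on $G$. Statement (I) is modelled on the big image theorems for Hida families ([Hi], [La]), and (III) is an arithmetic counterpart of Salter's description of the graded Burau image of the braid group ([Sa]).

Our main tool is the single-valued Lauricella matrix, whose motivic nature is due to Brown and Dupont ([BD]). The Taylor coefficients of its logarithmic derivative lie in $\mathfrak h\otimes\mathbb C$. Its poles therefore give information on $\mathfrak h$ in all large degrees at once.

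In Section 1 we recall the set-up and construct $\mathfrak h$. In Section 2 we obtain operators of rank one from periods. In Section 3 we determine the algebra of traces up to a conductor. Section 4 proves (I) and (II), and Section 5 proves (III).

*Notation.* Results of [KMT] are numbered as in its arXiv version. We write $\mathrm i=\sqrt{-1}$ and $\mathbf 1=(1,\dots,1)$. A prime on a group or Lie algebra denotes the derived one. A subscript $\mathbb C$ or $K$ denotes extension of scalars. For a holomorphic function $p$ we put $\bar p(s)=\overline{p(\bar s)}$. From Section 2 on, $r\ge3$.

## 1. The Gassner representation

**1.1. Milnor numbers.** Let $\mathfrak F$ be the pro-$l$ fundamental group of $X_{\overline{\mathbb Q}}$, generated by loops $x_j$ around the $a_j$ with $x_1\cdots x_{r+1}=1$. The Ihara representation lifts the outer action of $g\in G$ to an automorphism $x_j\mapsto y_j(g)x_jy_j(g)^{-1}$ fixing $x_{r+1}$. Here $y_j(g)$ has exponent sum $0$ in $x_j$, and $y_r(g)$ also has exponent sum $0$ in $x_{r-1}$.

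The number $\mu(g;Ij)$ is the $I$-th Magnus coefficient of $y_j(g)$. The group ${\rm Gal}_k[m]$ consists of the $g\in G$ with all $y_j(g)$ in the $m$-th term of the lower central series. By [KMT; Proposition 4.3.4], the unreduced Gassner matrix is
$$
{\rm Gass}(g)_{ij}=\delta_{ij}\Big(1+\sum_{|I|\ge1}\mu(g;Ij)u_I\Big)-u_j\sum_{|I|\ge0}\mu(g;Iij)u_I.\tag{1.1.1}
$$
It preserves $\mathfrak L=\{c\in\Lambda_r^r:\sum u_ic_i=0\}\simeq\mathfrak F'/\mathfrak F''$ and acts trivially on $\Lambda_r^r/\mathfrak L$. The representation (0.1) is its restriction to a free submodule of $\mathfrak L$ of rank $r-1$. The reduced Burau representation is obtained by setting all $u_i=u$.

Put $t_i=1+u_i$. Inner automorphisms act on $\mathfrak L$ by *monomials* $\prod t_i^{c_i}$ with $c_i\in\mathbb Z_l$. So a different lift of the outer action changes the action of $g$ on $\mathfrak L$ only by a monomial.

**1.2. The determinant.** We include a short proof of the known determinant formula. Let $\kappa_m$ be the Soulé characters, normalized as in [KMT; 6.3]. By [IKY], the Ihara power series of $g\in G$ satisfies
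$$
\log F_g(e^{s_1}-1,e^{s_2}-1)=\sum_{m\ge3\text{ odd}}\frac{\kappa_m(g)}{m!}\big(s_1^m+s_2^m-(s_1+s_2)^m\big).
$$

**Proposition 1.2.1.** *Put $t_i=e^{s_i}$ and $s_{r+1}=-s_1-\dots-s_r$. For $g\in G$,*
$$
\log\det{\rm Gass}^{\rm red}(g)=\sum_{i\ne j}\mu(g;ij)s_i+\sum_{m\ge3\text{ odd}}\frac{\kappa_m(g)}{m!}\sum_{i=1}^{r+1}s_i^m.
$$

*Proof.* Let $\chi:\mathfrak F\to\mu_{l^n}$ be a character with $\chi(x_j)\ne1\ne\chi(x_1\cdots x_j)$ for all $j\le r$. Then $\mathfrak L\otimes_\chi\overline{\mathbb Q}_l$ is the $\chi$-part of the first homology of the covering $w_i^{l^n}=z-a_i$ $(i\le r)$.

At a good prime of $k(\mu_{2l^n})$, the character $\chi$ determines multiplicative characters $\chi_i$ of the residue field with $\chi_i(-1)=1$. By the trace formula, the determinant of Frobenius on the $\chi$-part is $(-1)^{r-1}\sum_Q\prod_i\chi_i(Q(a_i))$, where $Q$ runs over the monic polynomials of degree $r-1$. By Lagrange interpolation, the equations $Q(a_i)=f'(a_i)c_i$ match these $Q$ with the solutions of $\sum c_i=1$. The determinant is therefore
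$$
\prod_{i=1}^r\chi_i(f'(a_i))\cdot\prod_{j=2}^r\big(-J(\chi_1\cdots\chi_{j-1},\chi_j)\big),
$$
where $J$ is the Jacobi sum. The first product comes from Kummer characters. Each factor of the second is the corresponding determinant for $\{0,1,\infty\}$.

By Chebotarev's theorem and the Zariski density of such $\chi$, it follows that $\det{\rm Gass}^{\rm red}(g)$ is a monomial times $\prod_{j=2}^rF_g(t_1\cdots t_{j-1}-1,t_j-1)$. The logarithm of this product telescopes. The monomial is read off from the linear term of (1.1.1). $\Box$

**1.3. Leading terms.** Let $\mathfrak p$ be the graded Lie algebra over $\mathbb Q$ on $e_1,\dots,e_{r+1}$ with the single relation $\sum e_i=0$, and let $A$ be its enveloping algebra. Let $R=\mathbb Q[s_1,\dots,s_r]$ be the abelianization of $A$, with $e_i\mapsto s_i$, and let $K$ be its fraction field. The basis $e_1,\dots,e_r$ identifies $R\otimes_AA_+$ with $R^r$, and identifies $\mathfrak p'/\mathfrak p''$ with
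$$
V=\Big\{c\in R^r:\sum s_ic_i=0\Big\}.
$$
An inner derivation acts on $V$ by a scalar in degree $1$, and by zero in higher degree. The form $\langle c,c'\rangle=\sum_{i\le r}s_ic_ic'_i$ is nondegenerate on $V_K$. We write $\dagger$ for its adjoint.

Call a derivation $\delta$ of degree $m$ *special* if $\delta e_{r+1}=0$ and $\delta e_j=[y_j,e_j]$ with $y_j\in\mathfrak p_m$. For $m=1$ we also require that $y_r$ has no $e_{r-1}$-term. The centralizer of $e_{r+1}$ is $\mathbb Qe_{r+1}$, so no nonzero special derivation is inner. If $(M_{ij})_i\in R^r$ is the class of $y_j$, then $\delta$ acts on $R^r$ by the matrix
$$
N_{ij}=\delta_{ij}\sum_pM_{pj}s_p-M_{ij}s_j.\tag{1.3.1}
$$
The first term vanishes for $m\ge2$. The Johnson homomorphism sends $g\in{\rm Gal}_k[m]$ to a special derivation over $\mathbb Q_l$. Its matrix $N$ is the degree $m$ term of (1.1.1), with $s_i$ in place of $u_i$.

**Lemma 1.3.2.** *We have $NR^r\subset V$, $N\mathbf 1=0$ and $N^\dagger=(-1)^{m-1}N$.*

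*Proof.* The relation $\sum y_je_j=\sum e_jy_j$ says that the coefficients of $\sum y_je_j$ are invariant under cyclic permutation of words. Reversal of words multiplies $y_j$ by $(-1)^{m-1}$. Together these give $M_{ij}=(-1)^{m-1}M_{ji}$, and the assertions follow from (1.3.1). $\Box$

We identify $N$ with its restriction to $V$.

**1.4. The rational structure.** Fix $b\in X(k)$ and put $\omega_j=dz/(z-a_j)$. We use two known facts.

(M1) ([DG; §§1–4]) The canonical fibre functor of mixed Tate motives over $k$ has group $\mathbb G_m\ltimes U$, with $U$ pro-unipotent. The completed group algebra of $\pi_1(X,b)$ is a pro-object of this category, with canonical realization the completion $\widehat A$. The Betti comparison sends a loop $\gamma$ to its series of iterated integrals $\sum\big(\int_\gamma\omega_{i_1}\cdots\omega_{i_n}\big)e_{i_1}\cdots e_{i_n}$.

(M2) After an identification of fibre functors over $\mathbb Q_l$, the group $G$ acts on $l$-adic realizations through $U(\mathbb Q_l)$. Its image is Zariski dense in every algebraic quotient of $U$. (It suffices to check this on $U^{\rm ab}$. There it is the injectivity of $K_{2m-1}(k)\otimes\mathbb Q_l\to H^1(k,\mathbb Q_l(m))$, given by Kummer theory and Soulé's theorem; see [So], [HM].)

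**Proposition 1.4.1.** *There is a graded Lie algebra $\mathfrak h=\bigoplus_{m\ge1}\mathfrak h_m$ over $\mathbb Q$ of matrices (1.3.1), independent of $l$, such that $\mathfrak h_m\otimes\mathbb Q_l$ is spanned by the degree $m$ terms of ${\rm Gass}(g)$ for $g\in{\rm Gal}_k[m]$. It agrees with the image of the graded Lie algebra of $U$ in ${\rm End}(V)$, up to scalars in degree $1$.*

*Proof.* Let $\mathfrak g$ be the image of the graded Lie algebra of $U$ among the outer derivations of $\mathfrak p$. A compact Zariski dense subgroup of a unipotent group over $\mathbb Q_l$ is open. So by (M2), the graded Lie algebra of the outer action of $G$ spans $\mathfrak g\otimes\mathbb Q_l$.

Since nonzero special derivations are not inner, the filtration defined by the outer action is ${\rm Gal}_k[m]$. Hence $\mathfrak g$ lifts uniquely to special derivations over $\mathbb Q$, and these span the Johnson image over $\mathbb Q_l$. Take their matrices. $\Box$

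Thus $\rho_m(S)=\dim\mathfrak h_m$. Modulo scalars, $\mathfrak h$ is determined by the outer action, so it does not depend on the coordinate or on the numbering of $S$.

The group ${\rm Aut}(S)$ permutes $e_1,\dots,e_{r+1}$, and so acts on $R$ and semilinearly on $V$. Its elements are defined over $k$ and commute with the outer Galois action. Hence they commute with $\mathfrak h$ modulo scalars.

For $s\in\mathbb C^r\setminus0$, let $V_s=\{c\in\mathbb C^r:\sum s_ic_i=0\}$. Let $\mathfrak h(s)\subset\mathfrak{gl}(V_s)$ be the image of $\mathfrak h_{\mathbb C}$ under evaluation at $s$.

## 2. Periods and operators of rank one

**2.1. The single-valued matrix.** Apart from the choice of base point, the construction of this subsection is that of [BD]. Put
$$
f_s=\prod_{i\le r}\Big(\frac{z-a_i}{b-a_i}\Big)^{s_i},\qquad p_j(s)=\Big(\int_{x_j}f_s\,\omega_i\Big)_{i\le r}\quad(1\le j\le r+1).
$$
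Let $P(s)$ be the matrix with columns $p_1,\dots,p_r$. These are entire functions of $s$, and integrating $df_s$ gives
$$
s\cdot p_j(s)=e^{2\pi\mathrm is_j}-1.\tag{2.1.1}
$$
Since $P(0)=2\pi\mathrm i$, we may define the meromorphic matrix
$$
\Phi(s)=-\bar P(-s)P(s)^{-1}.
$$
It preserves $V_s$ and acts trivially on $\mathbb C^r/V_s$. Let $\Omega(s)=\sum_{m\ge2}\Omega_m(s)$ be the restriction of $\Phi^{-1}\sum_is_i\,\partial\Phi/\partial s_i$ to $V_s$, with its linear term removed. Here $\Omega_m$ is homogeneous of degree $m$.

**Lemma 2.1.2.** *We have $\Phi(s)p_j(s)=-\bar p_j(-s)$ for $j\le r+1$. Up to a scalar in degree $1$, the homogeneous terms of $\log\Phi|_V$ lie in $\mathfrak h_{\mathbb C}$. In particular $\Omega_m\in\mathfrak h_m\otimes\mathbb C$.*

*Proof.* The complexified fibre functor carries two conjugations: $c_B$ for the Betti structure and $c_0$ for the canonical one. Let $\tau$ be the action of $-1\in\mathbb G_m$. Then $\sigma=\tau c_0c_B$ is a linear tensor automorphism which is trivial on $\mathbb Q(1)$. So $\sigma\in U(\mathbb C)$.

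By (M1), the class of $x_j-1$ in $\mathbb C[[s]]^r$ is $p_j(s)$. It is fixed by $c_B$, so $\sigma$ sends it to $-\bar p_j(-s)$. Thus $\sigma$ acts by the Taylor series of $\Phi$, and Proposition 1.4.1 applies. Finally, the logarithmic derivative of $\exp D$ is a Lie series in $D$ and its derivative. $\Box$

**Lemma 2.1.3.** *Up to nonzero constants and exponentials of linear forms,*
$$
\det P(s)=\prod_{i=1}^{r+1}\frac1{\Gamma(1-s_i)},\qquad\det\Phi(s)=\prod_{i=1}^{r+1}\frac{\Gamma(1-s_i)}{\Gamma(1+s_i)}.
$$

*Proof.* Suppose first that $b=a_0<a_1<\dots<a_r$ are real and ${\rm Re}\,s_i>0$ for $i\le r$. Varchenko's formula ([Va]) reads
$$
\det\Big(\int_{a_{j-1}}^{a_j}\prod_{p=1}^r|z-a_p|^{s_p}\,\omega_i\Big)=\pm\frac{\prod_{p=1}^r\Gamma(s_p)}{\Gamma(1-s_{r+1})}\prod_{p=1}^r\ \prod_{0\le q\le r,\ q\ne p}|a_q-a_p|^{s_p}.
$$
For the standard loops, $\int_{x_j}=(1-e^{2\pi\mathrm is_j})\int_b^{a_j}$. The reflection formula now gives the first assertion. The general case follows by analytic continuation in $b,a_1,\dots,a_r$, since a change of basis of $\pi_1$ multiplies $\det P$ by a signed monomial in the $e^{2\pi\mathrm is_j}$. The second assertion follows from the first. $\Box$

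In particular, $\Omega(\lambda s)$ is holomorphic in $\lambda$ wherever no $\lambda s_i$ is a nonzero integer.

**2.2. Residues.** The next proposition is the source of all our operators.

**Proposition 2.2.1.** *Let $1\le i\le r+1$ with $s_i\ne0$, let $n\ge1$, and put $\lambda_0=-n/s_i$. Suppose that $\lambda_0s_j\notin\mathbb Z$ for all $j\ne i$. Then $\Omega(\lambda s)$ has simple poles at $\lambda_0$ and $-\lambda_0$, with residues $\lambda_0\varepsilon_{i,n}$ and $\lambda_0\varepsilon_{i,n}^\dagger$. Here $\varepsilon_{i,n}\in\mathfrak h(s)$ is an idempotent of rank one, whose image is spanned by*
$$
v_{i,n}=\big({\rm Res}_{a_i}\,f_{\lambda_0s}\,\omega_j\big)_{j\le r}.
$$

*Proof.* By Lemma 2.1.3, $P(\lambda_0s)$ is invertible, $\Phi(\lambda s)$ is holomorphic at $\lambda_0$, and its determinant has a simple zero there.

The function $f_{\lambda_0s}$ is single-valued near $a_i$, so $p_i(\lambda_0s)=2\pi\mathrm i\,v_{i,n}$. This vector is nonzero. Indeed, for $i\le r$ it is a column of $P$, and for $i=r+1$ it is a combination of the columns with signed monomials as coefficients.

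On the other hand $\bar p_i(-\lambda_0s)=0$, since the exponent at $a_i$ is now $n>0$ and the integrands are holomorphic there. By Lemma 2.1.2, $v_{i,n}$ spans the kernel of $\Phi(\lambda_0s)$.

Consequently $\Phi^{-1}d\Phi/d\lambda$ has a simple pole at $\lambda_0$. Its residue has image in this kernel and has trace $1$, so it is an idempotent of rank one. By Lemma 2.1.2 and analytic continuation, $\Omega(\lambda s)$ takes values in $\mathfrak h(s)$, and so does its residue. The assertion at $-\lambda_0$ follows from $\Omega(-\lambda s)=-\Omega(\lambda s)^\dagger$, which holds by Lemma 1.3.2. $\Box$

We rescale $v_{i,1}$ to a vector $v_i\in V_s$ as follows. For $i\le r$ we take $(v_i)_j=1/(a_i-a_j)$ for $j\ne i$. We take $v_{r+1}\equiv(a_1,\dots,a_r)$ modulo $\mathbb C\mathbf 1$. Then for $i\le r$ and any $c\in\mathbb C^r$,
$$
\langle v_i,c\rangle=\sum_{j\le r,\ j\ne i}s_j\,\frac{c_j-c_i}{a_i-a_j}.\tag{2.2.2}
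$$
Substituting $c=v_j$ gives
$$
\langle v_i,v_j\rangle=\frac{s_i+s_j}{(a_i-a_j)^2}\qquad(i\ne j),\tag{2.2.3}
$$
where the denominator is read as $1$ if one of the points is $\infty$.

**2.3. The generic fibre.** The following lemma is a variant of a classical one (cf. [Se]).

**Lemma 2.3.1.** *Let $s_1,\dots,s_r$ be positive real numbers. Suppose that $V_s$ is spanned by images of rank one idempotents in $\mathfrak h(s)$. Then $\mathfrak h(s)=\bigoplus_j\mathfrak{gl}(V_j)$ for a decomposition $V_s=\bigoplus_jV_j$ which is orthogonal for the Hermitian form $\langle c,\bar c'\rangle$. Each such image lies in one $V_j$.*

*Proof.* The Hermitian form is positive definite, and $\mathfrak h(s)$ is stable under its adjoint by Lemma 1.3.2. So $V_s$ is an orthogonal sum of irreducible submodules $V_j$. A rank one idempotent in $\mathfrak h(s)$ vanishes on all but one of them. By hypothesis, each $V_j$ carries such an idempotent $\varepsilon=w\otimes w^*$.

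The $(-1)$-eigenspace of ${\rm ad}\,\varepsilon$ in $\mathfrak h(s)$ has the form $E\otimes w^*$. The space $\mathbb Cw+E$ is stable under all three eigenspaces of ${\rm ad}\,\varepsilon$, so it equals $V_j$. Thus $\mathfrak h(s)$ contains $V_j\otimes w^*$, and dually $w\otimes V_j^*$. These generate $\mathfrak{gl}(V_j)$. $\Box$

**Proposition 2.3.2.** *We have $K\mathfrak h=\mathfrak{gl}(V_K)$.*

*Proof.* Choose positive, algebraically independent $s_1,\dots,s_r$. The determinant of $(s_i(v_i)_j)_{2\le i,j\le r}$ is a polynomial in $s$ with algebraic coefficients. At $(1,0,\dots,0)$ this matrix is diagonal and invertible. Hence $v_2,\dots,v_r$ span $V_s$, and Lemma 2.3.1 applies.

By (2.2.2), $\langle v_i,\bar v_{r+1}\rangle=\sum_{j\ne i}s_j(\bar a_j-\bar a_i)/(a_i-a_j)\ne0$. So all the $v_i$ lie in the summand containing $v_{r+1}$, and $\mathfrak h(s)=\mathfrak{gl}(V_s)$. $\Box$

## 3. The algebra of traces

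Let $T$ be the graded $\mathbb Q$-algebra generated by the traces ${\rm tr}({\rm ad}N_1\cdots{\rm ad}N_p)$ on ${\rm End}(V_K)$, where $N_i\in\mathfrak h$. These are polynomials in the traces of products of the $N_i$. So they lie in $R$, and their values at any $s\ne0$ are the corresponding traces on ${\rm End}(V_s)$.

Let $W=\{\pm1\}\times{\rm Aut}(S)$, where $-1$ acts by $s\mapsto-s$. The automorphism $N\mapsto-N^\dagger$ multiplies $\mathfrak h_m$ by $(-1)^m$, so traces of odd degree vanish. Together with 1.4, this shows $T\subset R^W$. In this section we prove that $T_{\mathbb C}$ contains a nonzero ideal of $R^W_{\mathbb C}$.

**3.1. The field of traces.** We first show that $W$ accounts for all symmetries.

**Proposition 3.1.1.** *The fraction field of $T$ is $K^W$.*

*Proof.* Embed $K$ in $\mathbb C$ by a point $s$ with algebraically independent coordinates. Let $s'$ be the image of $s$ under an automorphism of $\mathbb C$ fixing $T$. It suffices to show $s'\in Ws$.

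By Proposition 2.3.2, $\mathfrak h_{\mathbb C}$ maps onto both $\mathfrak{pgl}(V_s)$ and $\mathfrak{pgl}(V_{s'})$. The two Killing forms have the same pull-back, so the two maps have the same kernel. We obtain an isomorphism $\iota$ between the two quotients which carries $\Omega(\lambda s)$ to $\Omega(\lambda s')$.

An idempotent of rank one is not scalar, as $r\ge3$. So by Proposition 2.2.1, the poles of $\Omega(\lambda s)$ modulo scalars form the set $\bigcup_i(\mathbb Z\setminus0)s_i^{-1}$. Comparing poles gives $s'_{w(i)}=\pm s_i$ for a permutation $w$ of $\{1,\dots,r+1\}$. The signs are all equal, because $\sum s_i=0$ is the only rational linear relation. Replacing $s'$ by $-s'$ if necessary, we may assume $s'_{w(i)}=s_i$. Then $\iota$ carries $\varepsilon_{i,1}$ to the corresponding idempotent $\varepsilon'_{w(i),1}$ for $s'$.

It follows that $\iota$ is conjugation by a linear isomorphism $h:V_s\to V_{s'}$. For $r=3$ this is automatic. For $r\ge4$ the other type of isomorphism is excluded, since minus a rank one idempotent is not a scalar plus a rank one idempotent.

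Comparing traces gives $h\varepsilon_{i,1}h^{-1}=\varepsilon'_{w(i),1}$, so $hv_i$ is proportional to $v'_{w(i)}$. By Lemma 1.3.2, $\iota$ commutes with $\dagger$, so $h$ preserves the forms up to a scalar. Hence the ratios
$$
\frac{\langle v_i,v_j\rangle\langle v_p,v_q\rangle}{\langle v_i,v_p\rangle\langle v_j,v_q\rangle}\qquad(i,j,p,q\text{ distinct})
$$
are preserved. By (2.2.3), $w$ preserves the squares of all cross-ratios of points of $S$. If $x$ is a cross-ratio, so is $1-x$, and $x$ is determined by $x^2$ and $(1-x)^2$. Thus $w$ preserves all cross-ratios, and $w\in{\rm Aut}(S)$. $\Box$

**3.2. Common zeros of the traces.** We use the following consequence of Engel's theorem twice. If all traces ${\rm tr}({\rm ad}N_1\cdots{\rm ad}N_p)$, $p\ge1$, vanish on a Lie algebra of complex matrices, then in some basis its elements are triangular with equal diagonal entries.

**Proposition 3.2.1.** *If all elements of $T$ of positive degree vanish at $s\ne0$, then exactly two of $s_1,\dots,s_{r+1}$ are nonzero.*

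*Proof.* By the remark above and Lemma 2.1.2, $\Phi(\lambda s)|_{V_s}$ is triangular with a single diagonal entry $\chi(\lambda)$. This function is meromorphic, and $\chi^{r-1}=\det\Phi(\lambda s)$.

*Step 1: $\chi$ has no zeros or poles.* For $c\ne0$ put $\nu(c)=\#\{i:s_i=c\}-\#\{i:s_i=-c\}$. By Lemma 2.1.3, the order of the determinant at $-1/c$ is $\sum_{n\ge1}\nu(nc)$. Descending induction on $|c|$ shows that $r-1$ divides every $\nu(c)$.

Suppose $\nu\ne0$. Since $\sum_{\nu(c)>0}\nu(c)c=0$, there are at least two values $c,c'$ with $\nu>0$. So $2(r-1)\le r+1$. This forces $r=3$, $\nu(c)=\nu(c')=2$ and $c'=-c$, which is impossible because $\nu$ is odd. Hence $\nu=0$.

*Step 2: an identity for periods.* Let $S'=\{a_i:s_i\ne0\}$, and suppose $|S'|\ge3$. For a row vector $\alpha$ put $\omega_\alpha=\sum\alpha_j\omega_j$.

By (1.3.1), the $j$-th basis vector is an eigenvector of $\mathfrak h(s)$ in $V_s$ whenever $s_j=0$. So is $\mathbf 1$ if $s_{r+1}=0$. The $\alpha$ annihilating these vectors are those for which $\omega_\alpha$ has poles only in $S'$. They give a stable subspace of $V_s^*$ of dimension $|S'|-2>0$. We may therefore choose such an $\alpha$, not proportional to $s$, with $\alpha\Phi(\lambda s)=\chi(\lambda)\alpha$ on $V_s$.

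Then $\alpha(\chi(\lambda)-\Phi(\lambda s))=\kappa(\lambda)\lambda s$ for a meromorphic function $\kappa$. Applying this to $p_j(\lambda s)$ and using (2.1.1), we obtain an identity of entire functions
$$
\chi(\lambda)\,\alpha\cdot p_j(\lambda s)+\alpha\cdot\bar p_j(-\lambda s)=\kappa(\lambda)\,(e^{2\pi\mathrm i\lambda s_j}-1).\tag{3.2.2}
$$
Let $a_j\in S'$. Expand the rational function $\varphi=\omega_\alpha/\omega_s$ as $\sum_{n\ge0}c_{j,n}y^n$ in the local parameter $y=f_s^{1/s_j}$ at $a_j$. At $\lambda=-n/s_j$, with $n\ge1$, the left side of (3.2.2) equals $2\pi\mathrm i\,s_j\chi(\lambda)c_{j,n}$. If some $\lambda s_i$ is not an integer, then (3.2.2) for the index $i$ shows that $\kappa$ is holomorphic there, and so $c_{j,n}=0$.

*Step 3: contradiction.* If $s$ is not proportional to a rational vector, Step 2 shows that $\varphi$ is constant, contrary to the choice of $\alpha$.

Otherwise we may take $s$ to be a primitive integer vector, so that $f_s$ is a rational function. At each zero $a_j$ of $f_s$, Step 2 gives
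$$
\varphi=c_{j,0}+\sum_{n\ge1}k_nf_s^{\,n},\qquad k_n=\chi(-n)^{-1}{\rm Res}_{-n}\,\kappa,
$$
with $k_n$ independent of $j$. So the branches of $\varphi\circ f_s^{-1}$ near $0$ differ from their mean by constants. It follows that $\varphi\in\mathbb C(f_s)$.

Thus $\omega_\alpha$ is the pull-back by $f_s$ of a rational form. That form has only simple poles, and they lie in $f_s(S')=\{0,\infty\}$. Hence $\omega_\alpha$ is proportional to $d\log f_s=\omega_s$, again a contradiction. $\Box$

**3.3. Traces near the remaining points.** At the finitely many points left by Proposition 3.2.1, we bound the vanishing of the traces uniformly in the degree.

**Proposition 3.3.1.** *Let $o\in\mathbb P^{r-1}$ be a point at which exactly two of $s_1,\dots,s_{r+1}$ are nonzero, and let $\mathfrak m$ be its maximal ideal. There are integers $d,e$ such that, for all large $m$, the homogeneous elements of $T_{\mathbb C}$ with degree in $[m-e,m]$ generate an ideal of $\mathcal O_o$ containing $\mathfrak m^d$.*

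*Proof.* By 1.4 we may renumber $S$ and change the coordinate so that $o=(1:0:\dots:0)$ and $a_1=0$. Use the chart $s=(1,\xi_2,\dots,\xi_r)$ and the coordinates $c_2,\dots,c_r$ on $V_s$.

For $m\ge2$, an element $N\in\mathfrak h_m$ has matrix $\big((M_{i1}-M_{ij})\xi_j\big)_{i,j\ge2}$, so it vanishes at $\xi=0$. Write $N^{(1)}$ for its linear term in $\xi$. Put
$$
\Omega^{(1)}(\lambda)=\sum_m\Omega_m^{(1)}\lambda^m,\qquad Y_n=\big((a_j/a_i)^n\xi_j\big)_{i,j\ge2}.
$$

*Step 1: poles of $\Omega^{(1)}$.* By (2.1.1), the vectors
$$
p_j(\lambda s)-\frac{e^{2\pi\mathrm i\lambda\xi_j}-1}{e^{2\pi\mathrm i\lambda}-1}\,p_1(\lambda s)\qquad(2\le j\le r)
$$
lie in $V_s$. If $Q(\lambda,\xi)$ is their matrix, then $\Phi(\lambda s)|_{V_s}=-\bar Q(-\lambda,\xi)Q(\lambda,\xi)^{-1}$.

Write $Q=(1+Z(\lambda))Q_0+O(\xi^2)$, where $Q_0=2\pi\mathrm i\,{\rm diag}((a_j/b)^\lambda)$ and $Z$ is linear in $\xi$. At $\xi=0$ and for $i\ge2$, the $i$-th entry of $p_1(\lambda s)$ vanishes at the integers $\lambda\ge0$ and equals $-2\pi\mathrm i(a_i/b)^{-n}$ at $\lambda=-n$. Hence $Z$ is meromorphic on $\mathbb C$. Its only poles are simple poles at the negative integers $-n$, with residues $-nY_n$.

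Put $\widetilde Z(\lambda)=\bar Z(-\lambda)$ and $\Delta={\rm diag}(-2\log|a_j/b|)$. To first order in $\xi$ we have $\Phi=(1+\widetilde Z)e^{\lambda\Delta}(1-Z)$. So, up to a term linear in $\lambda$,
$$
\Omega^{(1)}(\lambda)=-\lambda\frac{dZ}{d\lambda}+\lambda[Z,\Delta]+\lambda e^{-\lambda\Delta}\frac{d\widetilde Z}{d\lambda}e^{\lambda\Delta}.
$$
This is meromorphic on $\mathbb C$, with leading polar term $n^2Y_n/(\lambda+n)^2$ at $-n$.

Choose a polynomial $q(\lambda)$ such that $q\Omega^{(1)}-Y_n/(1+\lambda/n)$ is holomorphic on $|\lambda|\le n$. The coefficient of $\lambda^M$ in $q\Omega^{(1)}$, multiplied by $(-n)^M$, tends to $Y_n$. We thus obtain elements
$$
Y_{n,M}\in\bigoplus_{M-\deg q\le m\le M}\mathfrak h_m\otimes\mathbb C,\qquad Y_{n,M}^{(1)}\to Y_n\quad(M\to\infty).\tag{3.3.2}
$$

*Step 2: the traces of words in the ${\rm ad}\,Y_n$ have no common zero $\xi\ne0$.* At such a zero the $Y_n$ would be simultaneously triangular, each with a single eigenvalue. That eigenvalue is $0$, since $Y_n$ has rank $1<r-1$. So all products of the $Y_n$ would be traceless. But
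$$
{\rm tr}(Y_{n_1}\cdots Y_{n_p})=\prod_{i\in\mathbb Z/p}\psi(n_i-n_{i+1}),\qquad\psi(n)=\sum_{j\ge2}\xi_ja_j^n.
$$
By the Vandermonde determinant, there are $n,n'>0$ with $\psi(n)\psi(-n')\ne0$. Take a cyclic sequence of positive integers with $n'$ differences equal to $n$ and $n$ differences equal to $-n'$. It gives a nonzero trace.

*Step 3.* By Step 2, there are finitely many forms $w_\beta(\xi)$ of one degree $d_0$ with no common zero $\xi\ne0$, each a power of the trace of a word in the ${\rm ad}\,Y_n$. Their multiples span all forms of some degree $d$.

Replace each $Y_n$ that occurs by $Y_{n,M}$. We obtain elements of $T_{\mathbb C}$ whose homogeneous components have degrees in $[d_0M-e_0,d_0M]$, with $e_0$ fixed. They lie in $\mathfrak m^{d_0}$, and by (3.3.2) their terms of degree $d_0$ in $\xi$ tend to the $w_\beta$. Spanning is an open condition, so for large $M$ Nakayama's lemma shows that they generate an ideal containing $\mathfrak m^d$. Take $M=\lfloor m/d_0\rfloor$. $\Box$

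**3.4. The conductor.** We now combine the three propositions.

**Theorem 3.4.1.** *There is a nonzero homogeneous $c_0$ with $c_0R^W_{\mathbb C}\subset T_{\mathbb C}$.*

*Proof.* We work over $\mathbb C$ and omit the subscript. Let $\mathfrak a=T_+R$. By Proposition 3.2.1 its zero set in $\mathbb P^{r-1}$ is finite, possibly empty. Choose $d,e$ as in Proposition 3.3.1, valid at all these points.

Let $\mathcal Z$ be the finite scheme defined by $\mathfrak a^{d+1}$, and trivialize $\mathcal O(1)$ on it. Choose $e'$ such that, for $m\ge e'$, the map $R_m\to\mathcal O(\mathcal Z)$ is onto with kernel $(\mathfrak a^{d+1})_m$.

Let $F\in\mathfrak a^d$ be homogeneous of large degree $m$. By Proposition 3.3.1, its image in $\mathcal O(\mathcal Z)$ lies in the ideal generated by homogeneous $\tau_i\in T$ with degrees in $[m-e'-e,m-e']$. Therefore
$$
F=\sum\tau_iF_i+F',\qquad\deg F_i\le e+e',\qquad F'\in\mathfrak a^{d+1}=T_+\mathfrak a^d.
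$$
By induction on $m$, we get $\mathfrak a^d\subset T\cdot R_{\le m_0}$ for some $m_0$.

Averaging over $W$ gives $T_+^dR^W\subset T\cdot(R^W)_{\le m_0}$. By Proposition 3.1.1, the finite-dimensional space $(R^W)_{\le m_0}$ has a common homogeneous denominator in $T$. Multiply it by a nonzero homogeneous element of $T_+^d$ to obtain $c_0$. $\Box$

## 4. The open image theorem

**4.1. A congruence subalgebra.** Let $\mathfrak{su}_m$ be the space of $R$-linear endomorphisms $N$ of $V$ of degree $m$ which are traceless, commute with ${\rm Aut}(S)$, and satisfy $N^\dagger=(-1)^{m-1}N$. Then $\mathfrak{su}=\bigoplus_m\mathfrak{su}_m$ is a Lie algebra over $R^W$. It contains $\mathfrak h'$ by Section 1.

Put $D=\dim\mathfrak{sl}(V_K)=r(r-2)$ and $B(N,N')={\rm tr}({\rm ad}N\,{\rm ad}N')$. The next lemma uses Razmyslov's device for absorbing traces ([Ra]).

**Lemma 4.1.1.** *There are homogeneous $b_1,\dots,b_D\in\mathfrak h'$ which form a basis of $\mathfrak{sl}(V_K)$ and satisfy $Tb_j\subset\mathfrak h'$.*

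*Proof.* Let $\mathcal E$ be the unital $\mathbb Q$-algebra of endomorphisms of $\mathfrak{sl}(V_K)$ generated by ${\rm ad}\,\mathfrak h$. It preserves $\mathfrak h'$. By Proposition 2.3.2, $K\mathcal E$ is the full $D\times D$ matrix algebra. Consider the Capelli polynomial
$$
C(x;y)=\sum_{\sigma\in\mathfrak S_{D^2}}{\rm sgn}(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(D^2)}y_{D^2}.
$$
It is multilinear and does not vanish on $D\times D$ matrices. So its values on $\mathcal E$ span a nonzero graded ideal $\mathcal J$.

It is alternating in $D^2$ variables on a space of dimension $D^2$. Hence, for $a\in\mathcal E$,
$$
\sum_iC(x_1,\dots,ax_i,\dots,x_{D^2};y)=D\,{\rm tr}(a)\,C(x;y).
$$
Thus $T\mathcal J\subset\mathcal J$. As $K\mathcal J=K\mathcal E$, the graded $T$-module $\mathcal J\mathfrak h'\subset\mathfrak h'$ spans $\mathfrak{sl}(V_K)$. Choose the $b_j$ in it. $\Box$

**Theorem 4.1.2.** *For every $S$ with $r\ge3$, there is a nonzero homogeneous $c\in R^W$ such that*
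$$
c\cdot\mathfrak{su}\subset[\mathfrak h,\mathfrak h]\subset\mathfrak{su}.
$$

*Proof.* Let $N\in\mathfrak{su}$. The trace of an $R$-linear endomorphism of $V$ is integral over $R$, so $B(N,b_j)\in R$. This element is $W$-invariant by the definition of $\mathfrak{su}$.

Let $c_1=\det(B(b_i,b_j))$, a nonzero homogeneous element of $T$. By Cramer's rule, $c_1N\in\sum R^Wb_j$. By Theorem 3.4.1 and Lemma 4.1.1,
$$
c_0c_1N\in\sum T_{\mathbb C}b_j\subset\mathfrak h'_{\mathbb C}.
$$
In a fixed degree, the condition $c\cdot\mathfrak{su}\subset\mathfrak h'_{\mathbb C}$ is a system of $\mathbb Q$-linear equations in $c$. It therefore has a nonzero rational solution. $\Box$

**4.2. The number of independent Milnor numbers.**

**Theorem 4.2.1.** *Formula (0.2) holds for every $S$ with $r\ge3$ and every $l$.*

*Proof.* No nontrivial element of ${\rm Aut}(S)$ acts on $\mathbb C^r$ as a scalar. So Molien's formula gives, for even $m$,
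$$
\dim(R^W)_m=\frac{m^{r-1}}{|{\rm Aut}(S)|\,(r-1)!}+O(m^{r-2}).
$$
By Theorem 3.4.1, the same formula holds for $\dim T_m$.

By Lemma 1.3.2, the $b_j$ of odd degree form a basis of the traceless symmetric operators, and those of even degree form a basis of the skew operators. So exactly $d_m$ of them have degree congruent to $m$ modulo $2$. The inclusion $\bigoplus_jT_{m-\deg b_j}\,b_j\subset\mathfrak h_m$ gives the lower bound.

For the upper bound, map $\mathfrak h_m$ to $\bigoplus_jT_{m+\deg b_j}$ by $N\mapsto(B(N,b_j))_j$. The kernel consists of scalars. By Proposition 1.2.1, their traces are multiples of $\sum s_i^m$. So the kernel has dimension at most $1$. $\Box$

**Corollary 4.2.2.** *The image of $G$ in ${\rm Aut}\big(\mathfrak L/(u_1,\dots,u_r)^{n+1}\mathfrak L\big)$ is an $l$-adic Lie group of dimension*
$$
\frac{r(r-2)}{2\,|{\rm Aut}(S)|}\,\frac{n^r}{r!}+O(n^{r-1}).
$$

*Proof.* By 1.1, passing to the action defined by the base point $b$ changes the dimension by at most $r$. By (M2), the dimension is then that of the image of $U$ acting on $V/R_+^{n+1}V$. Since $V$ is generated in its lowest degree, this is $\sum_{2\le m\le n}\rho_m(S)+O(1)$. Now sum (0.2). $\Box$

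For example, let $S=\{0,1,a,\infty\}$. Then $\rho_m(S)$ is $m^2/|{\rm Aut}(S)|+O(m)$ for odd $m$, and half of that for even $m$. Here $|{\rm Aut}(S)|$ is $8$ for $a=-1,2,\frac12$, it is $12$ for a primitive sixth root of unity, and it is $4$ otherwise.

**Remark 4.2.3.** These results concern Lie algebras over $\mathbb Q_l$. We have not proved the stronger integral statement that ${\rm Gass}^{\rm red}(G)$ itself contains a congruence subgroup, and the periods used here give no control modulo $l$. Nor have we made $c$ explicit.

## 5. The Burau representation

Put $V_{\mathbf 1}=\{c:\sum c_i=0\}$, with its standard symmetric form. Let $\mathfrak b_m$ be the image of $\mathfrak h_m$ under evaluation at $s=\mathbf 1$. Then $\mathfrak b_m\otimes\mathbb Q_l$ is spanned by the coefficients of $u^m$ in the reduced Burau matrices of the elements of ${\rm Gal}_k[m]$.

**5.1. A lemma on sequences.** The following fact is known from the Galois theory of difference equations (cf. [PS]).

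**Lemma 5.1.1.** *Let $\alpha_n,\beta_n$ be the coefficients of two algebraic power series, with $\alpha_n\beta_n=0$ for all $n$. There is $N\ge1$ such that, on each residue class modulo $N$, one of the two sequences is eventually zero.*

*Proof.* Both sequences satisfy linear recurrences with polynomial coefficients. So their shifts generate a finitely generated reduced $\mathbb C(n)$-algebra of germs of sequences, on which the shift $\theta$ is an automorphism. Some $\theta^N$ fixes all its minimal primes. Each minimal prime contains $\alpha$ or $\beta$, so $\alpha\cdot\theta^{Nj}\beta=0$ for all $j$.

Also $\beta$ satisfies a recurrence in $\theta^N$, say of order $e$. If $n$ is large and $\alpha_n\ne0$, then $\beta_n=\beta_{n+N}=\dots=\beta_{n+eN}=0$. Hence $\beta$ vanishes from there on in the class of $n$. $\Box$

**5.2. The image in large degrees.** Recall that $f=\prod_{i\le r}(z-a_i)$.

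**Theorem 5.2.1.** *For $r\ge3$ the following conditions are equivalent.*

(a) *The polynomial $(f(z')-f(z))/(z'-z)$ is absolutely irreducible, and so is $f(z')-\zeta f(z)$ for every root of unity $\zeta\ne1$.*

(b) *For all large $m$, the space $\mathfrak b_m$ consists of all rational operators $N$ on $V_{\mathbf 1}$ with $N^\dagger=(-1)^{m-1}N$. Equivalently, $\dim\mathfrak b_m$ is $\binom r2$ for large odd $m$ and $\binom{r-1}2$ for large even $m$.*

*Proof.* Assume (a). We first show that $\mathfrak h(\mathbf 1)=\mathfrak{gl}(V_{\mathbf 1})$.

Proposition 2.2.1 applies with $s=\mathbf 1$, $i=r+1$ and $r\nmid n$. The vector $v_{r+1,n}$ is proportional to
$$
w_n=\big({\rm Res}_\infty f^{n/r}\omega_j\big)_j=-\big(F_n(a_j)\big)_j,
$$
where $F_n$ is the polynomial part of $f^{n/r}$ at $\infty$. Since $F_n$ has degree $n$, the vectors $w_1,\dots,w_{r-1}$ span $V_{\mathbf 1}$, and Lemma 2.3.1 applies. Note that $w_n=0$ when $r\mid n$.

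Suppose that the decomposition in Lemma 2.3.1 has more than one summand. Each $w_n$ lies in a single summand. So there are nonzero $\alpha,\beta\in V_{\mathbf 1}$ with $\langle\alpha,w_n\rangle\langle\beta,w_n\rangle=0$ for all $n\ge1$.

Put $x=f(z)$, let $y=x^{-1/r}$ be the local parameter at $\infty$, and let $\varphi=\omega_\alpha/d\log f$. Then $\varphi(a_j)=\alpha_j$, and
$$
\varphi(z(y))=-\frac1r\sum_{n\ge1}\langle\alpha,w_n\rangle y^n
$$
is an algebraic power series. Apply Lemma 5.1.1, exchanging $\alpha$ and $\beta$ if necessary. For some multiple $N$ of $r$, the series
$$
H=\sum_{\zeta^N=1}\zeta^{-1}\varphi(z(\zeta y))
$$
is then a polynomial in $y$, and so lies in $y\,\mathbb C(x)$.

The $z(\zeta y)$ are the roots of the polynomials $f(Z)-\xi x$ with $\xi^{N/r}=1$. Their splitting field $E$ over $\mathbb C(x)$ is unramified at $x=0$, so $y\notin E$. Since $H\in E$, we get $H=0$.

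Let $\mathcal P_\xi$ be the space of formal combinations, with coefficient sum zero, of the roots of $f(Z)-\xi x$. Orbits of ${\rm Gal}(E/\mathbb C(x))$ on pairs of roots correspond to components of the curves $f(z')=\zeta f(z)$. So by (a), the modules $\mathcal P_\xi$ are irreducible and pairwise non-isomorphic.

The element $\sum\zeta^{-1}[z(\zeta y)]$ has a nonzero component in each $\mathcal P_\xi$, so it generates their direct sum. As $H=0$, the equivariant map $[Z]\mapsto\varphi(Z)$ vanishes on $\mathcal P_1$. Thus $\varphi$ takes the same value at all roots of $f(Z)-x$. Setting $x=0$ gives $\alpha_1=\dots=\alpha_r$, so $\alpha=0$. This contradiction proves $\mathfrak h(\mathbf 1)=\mathfrak{gl}(V_{\mathbf 1})$.

The proof of Lemma 4.1.1 now applies verbatim to $\bigoplus\mathfrak b_m\lambda^m$ over $\mathbb Q(\lambda)$. The complexified trace algebra contains the homogeneous terms of the even function $B(\Omega(\lambda\mathbf 1),\Omega(\lambda\mathbf 1))$. The only poles of this function in $|\lambda|<2/r$ are $\pm1/r$. They are double, since $B(\varepsilon,\varepsilon)=2(r-2)\ne0$ for a rank one idempotent $\varepsilon$. So its coefficients in large even degrees are nonzero, and the trace algebra contains $\lambda^m$ for all large even $m$.

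Hence, for large $m$, the space $\mathfrak b_m$ contains all traceless operators with the required symmetry. For odd $m\ge3$, Lemma 2.1.3 gives ${\rm tr}\,\Omega_m(\mathbf 1)=2\zeta(m)(r-r^m)\ne0$. This proves (b).

Conversely, let $C$ be a component of a curve $f(z')=\zeta f(z)$. Put $C_{ij}=1$ if $(z,z')=(a_j,a_i)$ lies on $C$, and $C_{ij}=0$ otherwise. Both projections are étale at these points, so the matrix $(C_{ij})$ has constant row and column sums.

If this matrix is scalar on $V_{\mathbf 1}$, it is the identity, the all-ones matrix, or their difference. Then $C$ is the diagonal, the whole curve, or the complement of the diagonal. So if (a) fails, we can choose $C$ whose matrix is not scalar on $V_{\mathbf 1}$.

Choose compatible roots $\zeta^{1/l^n}$. The equation $w'=\zeta^{1/l^n}w$ lifts $C$ to correspondences on the coverings $X_n:w^{l^n}=f(z)$ of $X$. These are compatible as $n$ varies, commute with the covering groups, and are defined over one finite extension of $k(\mu_{l^\infty})$.

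They therefore give an endomorphism of the reduced Burau module $\varprojlim H_1(X_{n,\overline{\mathbb Q}},\mathbb Z_l)$ which commutes with an open subgroup of $G$. Its reduction modulo $u$ is $(C_{ij})$. Hence $(C_{ij})$ commutes with every $\mathfrak b_m$, and (b) fails. $\Box$

For $r=3$, condition (a) says that $a_1,a_2,a_3$ form neither an equilateral triangle nor an arithmetic progression.

## References

[An] G. Anderson, The hyperadelic gamma function, Invent. Math. **95** (1989), 63–131.

[BD] F. Brown, C. Dupont, Lauricella hypergeometric functions, unipotent fundamental groups of the punctured Riemann sphere, and their motivic coactions, Nagoya Math. J. **249** (2023); arXiv:1907.06603.

[De] P. Deligne, Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$, Publ. Math. IHÉS **112** (2010), 101–141.

[DG] P. Deligne, A. B. Goncharov, Groupes fondamentaux motiviques de Tate mixte, Ann. Sci. École Norm. Sup. **38** (2005), 1–56.

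[HM] R. Hain, M. Matsumoto, Weighted completion of Galois groups and Galois actions on the fundamental group of $\mathbb P^1-\{0,1,\infty\}$, Compositio Math. **139** (2003), 119–167.

[Hi] H. Hida, Big Galois representations and $p$-adic $L$-functions, Compos. Math. **151** (2015), 603–664.

[Ho] Y. Hoshi, Galois-theoretic characterization of isomorphism classes of monodromically full hyperbolic curves of genus zero, Nagoya Math. J. **203** (2011), 47–100.

[Ih] Y. Ihara, Profinite braid groups, Galois representations and complex multiplications, Ann. of Math. **123** (1986), 43–106.

[IKY] Y. Ihara, M. Kaneko, A. Yukinari, On some properties of the universal power series for Jacobi sums, Adv. Stud. Pure Math. **12** (1987), 65–86.

[KMT] H. Kodani, M. Morishita, Y. Terashima, Arithmetic topology in Ihara theory, Publ. RIMS **53** (2017), 629–688; arXiv:1608.07926.

[La] J. Lang, On the image of the Galois representation associated to a non-CM Hida family, Algebra Number Theory **10** (2016), 155–194.

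[PS] M. van der Put, M. F. Singer, Galois theory of difference equations, Lecture Notes in Math. **1666**, Springer, 1997.

[Ra] Yu. P. Razmyslov, The Jacobson radical in PI-algebras, Algebra i Logika **13** (1974), 337–360.

[Sa] N. Salter, Linear-central filtrations and the image of the Burau representation, Geom. Dedicata **211** (2021), 145–163.

[Se] J.-P. Serre, Sur les groupes de Galois attachés aux groupes $p$-divisibles, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 118–131.

[So] C. Soulé, On higher $p$-adic regulators, Lecture Notes in Math. **854**, Springer, 1981, 372–401.

[Te] T. Terasoma, Exponential Kummer coverings and determinants of hypergeometric functions, Tokyo J. Math. **16** (1993), no. 2.

[Va] A. N. Varchenko, The Euler beta-function, the Vandermonde determinant, Legendre's equation, and critical values of linear functions on a configuration of hyperplanes. I, Math. USSR-Izv. **35** (1990), 543–571.
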